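\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue,urlcolor=red]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\mixed}[2]{\mathcal{M}_{#1,#2}}
\newcommand{\Wmin}{\mathcal{W}^{\mathrm{min}}}
\newcommand{\Wmax}{\mathcal{W}^{\mathrm{max}}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Mixed Row Contractions, Absolute Extreme Points, and Midpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Passer described the maximal elements of a family of complex free spectrahedra and deduced that their absolute extreme points may be absent, or may span only after a closure is taken. We give a simpler proof. The spanning statement reduces to the fact that a square contraction is the midpoint of two unitaries, and this also identifies the matrix convex hull of the absolute extreme points exactly. Separately, we shorten the proof of a nonscalability theorem from the same paper and extend it to every exponent $p>1$.
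\end{abstract}

\maketitle

\section{Introduction}

A compact convex set is recovered from its extreme points by taking convex combinations and then limits, and in Euclidean space the limits can be dropped. These are the theorems of Krein--Milman and of Minkowski--Carath\'eodory. For operator systems, the part of the extreme points is played by Arveson's boundary representations \cite{Arv69}, of which there are always enough to determine the norm at every matrix level \cite{DK}. Whether the \emph{finite-dimensional} boundary representations are enough is a question about matrix convex sets.

\begin{definition}
A set $\cC=\bigcup_n \cC_n$, where $\cC_n$ consists of $m$-tuples of $n\times n$ complex matrices, is \emph{matrix convex} if it contains every \emph{matrix convex combination}
\begin{equation}\label{eq:mcc}
Z=\sum_{i=1}^k V_i^*Z^{(i)}V_i,\qquad Z^{(i)}\in\cC,\quad V_i\neq 0,\quad \sum_{i=1}^k V_i^*V_i=I.
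\end{equation}
Equivalently, $\cC$ is closed under direct sums and under conjugation by isometries. A point $Z\in\cC$ is an \emph{absolute extreme point} if, in every expression \eqref{eq:mcc}, each $Z^{(i)}$ has a direct summand (possibly all of $Z^{(i)}$) that is unitarily equivalent to $Z$.
\end{definition}

These points correspond to the finite-dimensional boundary representations of the associated operator system (see \cite{Kleski} and \cite[Corollary 6.28]{Kriel}), and they can be recognized through dilations. A \emph{dilation} of a tuple $Z$ on $H$ is a tuple on a space $\wt H\supseteq H$ whose compression to $H$ is $Z$. It is \emph{trivial} if $H$ reduces it. By \cite[Theorem 1.1 (3)]{EHKM}, for $Z\in\cC$,
\begin{equation}\label{eq:dictionary}
Z \text{ is absolute extreme}\iff Z\text{ is irreducible and all its dilations in $\cC$ are trivial.}
\end{equation}
An elementary proof is included in Remark \ref{rem:dictionary}.

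A closed and bounded matrix convex set may have no absolute extreme points \cite{Evert, Kriel}. On the other hand, Evert and Helton \cite{EH} showed that a bounded \emph{real} free spectrahedron, that is, the matrix solution set of a linear matrix inequality with real coefficients, is the matrix convex hull of such points. Passer \cite{Passer} showed how this breaks down over $\bC$, using the sets $\mixed{d}{g}$ of row contractions with $d$ arbitrary entries and $g$ self-adjoint entries. His main theorem \cite[Theorem 2.8 and Corollaries 2.10, 2.11]{Passer} characterizes their maximal elements and draws two conclusions. If $d\geq2$, there are no absolute extreme points. If $d=1$ and $g\geq 1$, the absolute extreme points span after closure, but not before. The result is also presented in the survey \cite{EPS}, and we know of no proof by a different method.

Section \ref{sec:main} gives a simpler proof of all of these statements. The characterization of maximal elements was already short. We keep its mechanism, which is the case of equality in a contraction inequality, but we need no auxiliary lemma and use one dilation in place of two. The main change is in the spanning result. In \cite{Passer}, density is proved by approximating a point twice and then building a dilation of double size from four auxiliary matrices. A second argument, using the extreme points of the Euclidean ball and a block computation, shows that the closure is needed. We replace both arguments by a computation of the hull itself. It is cut out by one strict inequality, and each of its points is the midpoint of two explicit maximal elements of the same size. Section \ref{sec:scale}, which is independent of Section \ref{sec:main}, gives a short proof of \cite[Theorem 3.13]{Passer} in a form that also answers \cite[Question 3.11]{Passer}.

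\section{Absolute Extreme Points of Mixed Row Contractions}\label{sec:main}

Fix $d\geq1$ and $g\geq0$. Given operators $T_1,\ldots,T_d$ and self-adjoint operators $X_1,\ldots,X_g$ on a Hilbert space $H$, we identify the tuples with the rows
\[
T=\begin{bmatrix}T_1&\cdots&T_d\end{bmatrix}:H^d\to H,\qquad
X=\begin{bmatrix}X_1&\cdots&X_g\end{bmatrix}:H^g\to H,
\]
and we write $R=\begin{bmatrix}T&X\end{bmatrix}$. If $g=0$, then $X=0$.

\begin{definition}[{\cite[Definition 2.6]{Passer}}]
The tuple $(T,X)$ is a \emph{mixed row contraction} if
\[
RR^*=\sum_{i=1}^d T_iT_i^*+\sum_{j=1}^g X_j^2\leq I.
\]
It is \emph{maximal} if every mixed row contraction that dilates it is a trivial dilation. The set of mixed row contractions consisting of matrices is denoted $\mixed{d}{g}$.
\end{definition}

The defining condition is the linear matrix inequality $\left[\begin{smallmatrix}I&R\\R^*&I\end{smallmatrix}\right]\geq0$, so $\mixed{d}{g}$ is a bounded complex free spectrahedron. Note that the row $T$ is injective exactly when each $T_i$ is injective and the ranges of the $T_i$ are linearly independent. The following statement is therefore \cite[Theorem 2.8]{Passer}.

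\begin{theorem}\label{thm:max}
A mixed row contraction $(T,X)$ on a Hilbert space of any dimension is maximal if and only if $RR^*=I$ and $T$ is injective.
\end{theorem}

\begin{proof}
Assume the two conditions, and let $\wt R=\begin{bmatrix}\wt T&\wt X\end{bmatrix}$ be a mixed row contraction dilating $R$. For $h\in H$, the vector $R^*h$ is an orthogonal projection of $\wt R^*h$, while $\|\wt R^*h\|\leq\|h\|=\|R^*h\|$. Hence $\wt R^*h=R^*h$, so $H$ is invariant under each $\wt T_i^*$ and $\wt X_j$. Also $\langle \wt R\wt R^*h,h\rangle=\|h\|^2$, so the positive contraction $\wt R\wt R^*$ fixes $h$. That is,
\[
\wt T(T^*h)=h-XX^*h\in H.
\]
Since $T^*$ has dense range in $H^d$, it follows that $H$ is invariant under each $\wt T_i$ as well. The dilation is trivial.

Conversely, take any column vectors $a\in(I-RR^*)^{1/2}H$ and $b=(b_1,\ldots,b_d)\in\ker T$, scaled so that $aa^*\leq I-RR^*$ and $\|b\|\leq1$. On $H\oplus\bC$, set
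\begin{equation}\label{eq:dilation}
\wt T_i=\begin{bmatrix}T_i&\delta_{i1}a\\ b_i^*&0\end{bmatrix},\qquad \wt X_j=X_j\oplus0.
\end{equation}
Then $\wt R\wt R^*=(RR^*+aa^*)\oplus\|b\|^2\leq I$, so maximality forces $a=0$ and $b=0$.
\end{proof}

Because \eqref{eq:dilation} adds only one dimension, a matrix tuple is maximal as soon as its dilations by matrices are trivial. By \eqref{eq:dictionary}, the absolute extreme points of $\mixed{d}{g}$ are thus the irreducible matrix tuples for which $RR^*=I$ and $T$ is injective. No linear map $\bC^{nd}\to\bC^n$ is injective when $d\geq2$, which gives \cite[Corollary 2.11]{Passer}.

\begin{corollary}
For $d\geq2$ and $g\geq0$, the set of absolute extreme points of $\mixed{d}{g}$ is empty. \qed
\end{corollary}

When $d=1$, the idea is to hold $X$ fixed. If $\|X\|<1$, the admissible matrices $T$ form a linear copy of the unit ball of $M_n(\bC)$, and the unitaries in that ball correspond to the maximal elements. We can then use the classical formula expressing a square contraction as a mean of two unitaries (see \cite{KP} for the general theory of such means).

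\begin{theorem}\label{thm:hull}
The matrix convex hull of the absolute extreme points of $\mixed{1}{g}$ is
\[
\cU=\{(T,X)\in\mixed{1}{g}:\|X\|<1\}.
\]
Every point of $\cU$ is the midpoint of two maximal elements of the same size.
\end{theorem}

\begin{proof}
The condition $\|X\|<1$ survives finite direct sums and compressions, so $\cU$ is matrix convex. It contains every absolute extreme point, since at such a point $I-XX^*=TT^*$ is invertible.

Conversely, let $(T,X)\in\cU$. Then $D=(I-XX^*)^{1/2}$ is invertible, and $C=D^{-1}T$ is a contraction because $TT^*\leq D^2$. Write $C=W|C|$ with $W$ unitary. The matrices $U_\pm=W\big(|C|\pm i(I-|C|^2)^{1/2}\big)$ are unitary with mean $C$, so
\begin{equation}\label{eq:midpoint}
(T,X)=\tfrac12(DU_+,X)+\tfrac12(DU_-,X).
\end{equation}
Each $DU_\pm$ is invertible and satisfies $(DU_\pm)(DU_\pm)^*+XX^*=I$. Hence both tuples on the right are maximal. The two conditions pass to their irreducible summands, which are therefore absolute extreme points.
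\end{proof}

Both halves of \cite[Corollary 2.10]{Passer} can now be read off.

\begin{corollary}\label{cor:closure}
For $g\geq1$, the matrix convex hull of the absolute extreme points of $\mixed{1}{g}$ is a dense proper subset of $\mixed{1}{g}$. In particular, the finite-dimensional boundary representations of the associated operator system completely norm it.
\end{corollary}

\begin{proof}
The set $\cU$ contains $r\mixed{1}{g}$ for all $0<r<1$, and it omits $(0,\ldots,0,1)$.

For the last claim, let $s$ be a matrix over the operator system $\cS$, and let $s(Z)$ be its image under the matrix state corresponding to $Z\in\mixed{1}{g}$. Then $\|s\|=\sup_Z\|s(Z)\|$. Each set $\{Z:\|s(Z)\|\leq c\}$ is closed and matrix convex, so the supremum may be taken over the absolute extreme points alone.
\end{proof}

\begin{remark}\label{rem:dictionary}
For completeness, we prove the general fact \eqref{eq:dictionary} from \cite{EHKM}, on which \cite{Passer} also relies.

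Let $Z\in\cC_n$ be absolute extreme. It is irreducible, since otherwise it would be a matrix convex combination of smaller tuples. A nontrivial dilation of $Z$ can be compressed to a nontrivial dilation of size $n+1$, so consider a dilation $\wt Z\in\cC_{n+1}$, with lower right corner $w$. By definition, $\wt Z$ is unitarily equivalent to $Z\oplus z$ for a scalar tuple $z$. Comparing traces gives $z=w$, and comparing Hilbert--Schmidt norms then shows that the off-diagonal blocks of $\wt Z$ vanish.

Now let $Z$ be irreducible with only trivial dilations, and suppose \eqref{eq:mcc} holds. The column of the $V_i$ is an isometry exhibiting $\bigoplus_i Z^{(i)}$ as a dilation of $Z$. As this dilation is trivial, $Z^{(i)}V_i=V_iZ$ and $V_i^*Z^{(i)}=ZV_i^*$. So $V_i^*V_i$ commutes with $Z$ and is a scalar. Thus $V_i$ is a nonzero multiple of an isometry, which identifies $Z$ with a summand of $Z^{(i)}$.
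\end{remark}

\section{Geometry of Nonscalable Sets}\label{sec:scale}

A compact convex set $K\subseteq\bR^2$ is the first level of a largest and a smallest closed matrix convex set \cite[\S4]{DDSS}. The largest, $\Wmax(K)$, consists of the self-adjoint pairs $(X,Y)$ such that $(\langle Xv,v\rangle,\langle Yv,v\rangle)\in K$ for every unit vector $v$. The smallest, $\Wmin(K)$, is the closure of the set of finite sums $\sum_k(x_kE_k,y_kE_k)$ with $(x_k,y_k)\in K$, $E_k\geq0$, and $\sum_kE_k=I$. One calls $K$ \emph{scalable} if $\Wmax(K)\subseteq M\cdot\Wmin(K)$ for some $M>0$.

In \cite[Theorem 3.13]{Passer}, the set
\[
K_p=\{(x,y)\in\bR^2:|x|^p\leq y\leq1\}
\]
is shown not to be scalable for $p>4/3$, and the range $1<p\leq4/3$ is left open. That proof inscribes small disks in $K_p$ and applies the containment theorem for Euclidean balls from \cite{PSS}. We use thin ellipses instead, in the form of numerical ranges of $2\times2$ pairs. Such pairs appear in \cite[Example 3.6]{Passer}, and thin inscribed ellipses are used for a different purpose in \cite{EG}.

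\begin{theorem}
For every $p>1$, the set $K_p$ is not scalable.
\end{theorem}

\begin{proof}
We first claim that every $2\times2$ pair $(X,Y)\in M\cdot\Wmin(K_p)$ satisfies
\begin{equation}\label{eq:min}
|X_{12}|\leq M^{1-1/p}\,(Y_{11}Y_{22})^{1/(2p)}.
\end{equation}
By scaling and continuity, we may take $M=1$ and $(X,Y)=\sum_k(x_kE_k,y_kE_k)$ as above. The diagonal entries $e_k$ and $f_k$ of the $E_k$ form two probability vectors, and $|(E_k)_{12}|\leq\sqrt{e_kf_k}$. The Cauchy--Schwarz and Jensen inequalities give
\[
|X_{12}|^2\leq\Big(\sum_k|x_k|e_k\Big)\Big(\sum_k|x_k|f_k\Big)
\leq\Big(\sum_ky_ke_k\Big)^{1/p}\Big(\sum_ky_kf_k\Big)^{1/p}=(Y_{11}Y_{22})^{1/p}.
\]

Now put $\alpha=\max\{1/p-1/2,\,0\}$, and for $0<\varepsilon<1$ let
\[
X=\frac{\varepsilon^{\alpha}}{2}\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad
Y=\begin{bmatrix}\varepsilon&0\\0&1\end{bmatrix}.
\]
For a unit vector $v=(v_1,v_2)$, the number $y=\langle Yv,v\rangle$ lies in $[\varepsilon,1]$ and is at least $|v_2|^2$. Therefore
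\[
|\langle Xv,v\rangle|\leq\varepsilon^\alpha|v_2|\leq y^{\alpha+1/2}\leq y^{1/p},
\]
so $(X,Y)\in\Wmax(K_p)$. If $K_p$ were scalable with constant $M$, then \eqref{eq:min} would give $\varepsilon^\alpha\leq2M^{1-1/p}\varepsilon^{1/(2p)}$. Since $p>1$ implies $\alpha<1/(2p)$, this fails for small $\varepsilon$.
\end{proof}

\end{document}
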